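# Non-monotone submodular maximization for random streams: beyond the adversarial barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the maximization of a non-negative submodular function, not necessarily monotone, in one pass over a randomly ordered stream. Under a cardinality constraint $k$, Liu, Rubinstein, Vondrák and Zhao gave a $(1/e-\varepsilon)$-approximation. Later work left no evidence that random order helps. With unlimited computation the optimal ratio is $1/2$ in either order, and the best efficient ratio, $4/9$, is already achievable in adversarial order.

We show that random order does help. We give a polynomial-time $(0.445-\varepsilon)$-approximation in $O_\varepsilon(k)$ memory, whereas no polynomial-time algorithm with small memory beats $4/9$ in adversarial order. For an arbitrary matroid of rank $k$, we give a polynomial-time $0.411$-approximation in $O(k)$ memory. The best ratio previously known to us in that setting was below $0.32$.

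## 1 Introduction

Many selection problems reward coverage and penalize redundancy. Their objectives, such as cut functions and log-determinants, are submodular but not monotone. When the input is too large to store, an algorithm must decide which elements to keep as they go by.

For monotone objectives under a cardinality constraint, the value of random arrival is well understood. It raises the optimal single-pass ratio from $1/2$ [FNSZ20] to $1-1/e$ [ASS19, LRVZ21].

Liu, Rubinstein, Vondrák and Zhao [LRVZ21] began the study of non-monotone objectives in this model. Their ratio of $1/e$ exceeded every polynomial-time guarantee then known for adversarial order, but that advantage has since disappeared. Rubinstein and Zhao [RZ22] proved that random order does not allow a ratio above $1/2$, which adversarial-order algorithms attain with unlimited computation [AEFNS20]. Efficient adversarial-order algorithms have now reached $4/9$ [HMM26].

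This paper asks whether random arrival is worth anything for non-monotone objectives. We prove that it is, once the algorithm must run in polynomial time.

### 1.1 Submodular functions and the streaming model

Let $f:2^E\to\mathbb R_+$ be submodular, with $|E|=n$. The feasible sets are the sets of size at most $k$ or, more generally, the independent sets of a matroid of rank $k$. We write $O$ for an optimal feasible set and $OPT=f(O)$.

The algorithm knows $n$ and $k$ and sees the elements once, in uniformly random order. It may query $f$ and independence on any set of stored elements (the *strong oracle* model). Memory counts stored elements and numbers, and all guarantees are in expectation.

Let $F(v)=\mathbf E f(R_v)$ be the multilinear extension, where $R_v$ contains each element $e$ independently with probability $v_e$. Vectors indexed by a subset of $E$ are extended by zeros, $\vee$ is the coordinatewise maximum, and $w(A)=\sum_{e\in A}w(e)$. We use three standard facts.

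- **(F1)** The derivative $\partial_eF(v)=\mathbf E[f(R_v+e)-f(R_v-e)]$ is independent of $v_e$ and non-increasing in $v$. Hence $F$ is concave along non-negative directions, and for $v\le v'$,
$$\langle\nabla F(v'),v'-v\rangle\le F(v')-F(v)\le\langle\nabla F(v),v'-v\rangle .$$
- **(F2)** [BFNS14, Lemma 2.2] If $g$ is non-negative and submodular, and a random set $R$ contains each element with probability at most $c$, then $\mathbf Eg(R)\ge(1-c)g(\emptyset)$.
- **(F3)** [V13] A point $v$ of a matroid polytope can be rounded in polynomial time to an independent set of expected value at least $F(v)$.

By (F1) and non-negativity, dividing a point by $1+\varepsilon$ costs at most a factor $1+\varepsilon$ in value.

### 1.2 Our contributions

For a cardinality constraint, we give a single-pass $(0.445-\varepsilon)$-approximation with polynomial running time and $k\cdot\mathrm{poly}(1/\varepsilon)$ memory (Theorem 3.4). Since $4/9=0.4444\ldots$ cannot be exceeded with these resources in adversarial order, this separates the two models.

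For a general matroid, we give a single-pass $0.411$-approximation with polynomial running time and $O(k)$ memory (Theorem 4.3). To our knowledge it is the first polynomial-time single-pass algorithm to reach $1/e$ for non-monotone functions over general matroids.

Both theorems hold for every $k$. We do not determine the optimal ratio for either constraint.

### 1.3 Related work

| | adversarial order | random order | offline |
|---|---|---|---|
| cardinality | $\ge 4/9$ [HMM26]; $\le4/9$ (Section 5) | $\ge1/e$ [LRVZ21]; **$\ge 0.445$** | between $0.4641$ and $0.4705$ |
| matroid | $\le0.31857$ [HMM26] | $\ge\alpha/(1+\alpha)$ [BFLS26]; **$\ge0.411$** | between $0.4641$ and $0.4705$ |

*Table 1: Polynomial-time ratios for non-monotone functions, omitting $\varepsilon$. Streaming entries use one pass and near-linear memory, and $\alpha$ is an offline ratio. New results are in bold.*

**Algorithmic results.** With running time exponential in $k$, ratio $1/2-\varepsilon$ is achievable in random order for every matroid [NVZ25]. Buchbinder, Feldman, Liu and Sarkar [BFLS26] convert an offline $\alpha$-approximation into a random-order $\alpha/(1+\alpha)$-approximation, which is below $0.32$ for any polynomial-time offline algorithm.

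Offline, Aggarwal and Lu [AL26] obtained $4/9$, and Aggarwal and Du [AD26] obtained $2\sqrt3-3$. Chen et al. [CGLSZ26] characterized the optimal offline ratio by a variational formula.

**Lower bounds.** With polynomially many queries, the offline ratio is below $0.4705$, even under a cardinality constraint [AL26]. This is also the best upper bound we know for our setting. For matroids in adversarial order, the ratio is at most $0.31857$, even for monotone functions [HMM26].

**Submodular maximization in related models.** In the secretary model with shortlists [ASS19], the output must come from a list of elements chosen irrevocably on arrival. Our algorithms only ever keep $O_\varepsilon(k)$ elements as candidates for the output, so both guarantees hold with shortlists of that size.

### 1.4 Overview of our techniques

**Main algorithmic techniques.** As in [RZ22, NVZ25, BFLS26], we build a set $S$ from a short prefix and use it to filter the rest of the stream. The set $S$ is a local optimum of a potential in the style of Filmus and Ward [FW14]. We keep the later elements that could improve it, much as Bernstein [B20] does for matchings. Elements of $S$ then stand in for the optimal elements that were discarded.

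After the pass, we apply an inequality of Aggarwal and Lu [AL26], a descendant of double greedy [BFNS12]. This alone gives $4/9$. It fails to give more when the kept elements cancel much of the value of the stand-ins.

To limit that cancellation, we let $S$ have $24k$ elements and use each with small probability. Oversized sets also help for monotone functions [MZ15], but here their role is different. By concavity, heavy cancellation on a small portion of $S$ would make $f$ negative on all of $S$.

This argument weakens when the harmful elements are selected with high probability. In that case, terms that are dropped in the proof of $4/9$ become large. The same terms compensate for the weak case of measured continuous greedy [FNS11], which provides our second candidate solution.

**Matroid constraints.** Over a matroid, we do not know during the pass which elements of $S$ the final solution will displace. A displaced element may be the reason that an optimal element was discarded. We reserve about $18\%$ of the capacity for $S$, and show that this pays for the error under every possible displacement.

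## 2 Filtering a random stream in $O_\varepsilon(k)$ memory

This section develops the tools shared by both algorithms. Complete proofs for this and the following sections are in the appendix.

Let $\varepsilon=1/J$ for an integer $J\ge10$. Assume $n\ge J^3$, since otherwise we can store the stream and skip the filter, taking $B=S=\emptyset$ and $H=E$ below. Put $L=\lfloor n/J^3\rfloor$, and let the *sample* $B$ be the first $J^2L$ elements. Loops are never stored.

The filter has two parameters:

- a matroid $\mathcal M$ whose independent sets are unions of at most $24$ feasible sets;
- a distribution $\rho$ on $[\varepsilon^2/24,\,1]$.

For the current set $S$, define the *weight*
$$w(e)=\mathbf E_{t\sim\rho}\,\partial_eF(t\mathbf 1_S).$$

Given a scale $V$, put $\delta=\varepsilon V/k$, and call $e$ *large* if $f(\{e\})>10V$. For other elements, we compute an estimate $\tilde w(e)$ to accuracy $\delta$ by sampling. The estimates for elements of $S$ are refreshed whenever $S$ changes.

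The *price* of $e\notin S$ is $0$ if $S+e$ is independent in $\mathcal M$. Otherwise it is the least $\tilde w(s)$ over elements $s\in S$ in the circuit of $S+e$. A non-loop $e$ is *flagged* if it is large, or if $\tilde w(e)$ exceeds its price by more than $3\delta$.

> **Algorithm 1: Filter$(\mathcal M,\rho)$**
>
> 1. Split $B$ into $J^2$ windows of length $L$.
> 2. On the part of $B$ before the last window, run $O(\log J)$ independent copies of the streaming algorithm of [FKK18] for the original constraint. Let $V$ be the maximum of $f(\emptyset)$ and the values found.
> 3. Set $S=\emptyset$ and draw $\tau$ uniformly from $\{0,\dots,L-1\}$. For each of the first $\tau$ elements $e$ of the last window, if $e$ is flagged:
>    - abort if $e$ is large;
>    - add $e$ to $S$, removing the element that defines its price if a circuit forms;
>    - while some $s\in S$ has $\tilde w(s)<-2\delta$, remove it.
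>
>    Abort as soon as $S$ has changed more than $K=5760kJ^3$ times.
> 4. Freeze $S$ and skip the rest of $B$. Put each later flagged element into a pool $H$, aborting if $|H|>2J^5(K+1)$.
> 5. Return $(S,H)$.

The algorithm of [FKK18] makes one pass, stores $O(k)$ elements, runs in polynomial time, and has expected ratio $1/(3+2\sqrt2)$ over any matroid. Whenever a filter aborts, our algorithms return $\emptyset$.

**Lemma 2.1.** *Algorithm 1 uses polynomial time and $k\cdot\mathrm{poly}(1/\varepsilon)$ memory, and $k\delta\le\varepsilon\,OPT$. With probability $1-O(\varepsilon^2)$ it* succeeds, *meaning that it does not abort and:*

1. *$w(s)\ge-3\delta$ for all $s\in S$;*
2. *every $e\notin B\cup H$ has $w(e)\le4\delta$ or is spanned in $\mathcal M$ by $\{s\in S:w(s)\ge w(e)-5\delta\}$.*

Because the sample is small, no choice made inside it does much damage to $O$. The next lemma is a variant of one in [RZ22].

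**Lemma 2.2.** *Let $\zeta=\min_{Y\subseteq B}f((O\setminus B)\cup Y)$. Then $0\le\zeta\le OPT$ and $\mathbf E\zeta\ge(1-2\varepsilon)OPT$.*

Split $O\setminus B$ into the kept elements $O_H=O\cap H$ and the lost elements $O_L=O\setminus(B\cup H)$. Write $o=\mathbf 1_{O_H}$.

**Lemma 2.3.** *If $v\in[0,1]^S$ and $v\ge t\mathbf 1_S\ge 0$, then $\sum_{e\in O_L}\partial_eF(t\mathbf 1_S)\ge\zeta-F(o+v)$.*

After the pass, we search for a vector $q$ that behaves like $o$ to first order. This is the linearization approach of [PA24, AL26].

**Definition 2.1.** A vector field $d(q)$ is *estimable* if it has a polynomial-time unbiased estimator whose entries are linear combinations of marginals of $f$ on stored elements, with coefficients of total absolute value $O(1)$. We write $X\succeq Y$ if there is an estimable field $d$, not depending on $o$, such that
$$X\ge Y+\langle d(q),q-o\rangle\qquad\text{for all }q\in[0,1]^H,\ o\in\{0,1\}^H .$$

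Such relations can be added, averaged and chained. The next lemma removes their error terms.

**Lemma 2.4.** *Let $Q$ be a matroid polytope on stored elements, or a unit cube on stored elements with an upper bound on the coordinate sum. For an estimable field $d$, we can find in polynomial time a random $q\in Q$ such that $\mathbf E\langle d(q),q-q^*\rangle\ge-\varepsilon\,OPT$ for every $q^*\in Q$.*

The last tool is the ordered-coordinate inequality of Aggarwal and Lu [AL26]. We state it with a parameter $\lambda$ and keep two non-negative terms. Taking $\lambda=1$ and dropping those terms gives their ratio $4/9$.

**Lemma 2.5.** *Let $h(v)=F(v+z)$ on $[0,1]^H$, where $z\in[0,1]^S$, and let $\lambda>0$. Put $p_i=q_i/(\lambda+q_i)$. Let $u^\theta$ equal $1$ on $\{i:q_i(1-q_i)>\theta\}$ and equal $p$ elsewhere. Then*
$$\Big(1+\lambda+\frac1{4\lambda}\Big)h(p)\ \succeq\ h(o)+\lambda h(0)+\frac1\lambda\int_0^{1/4}h(u^\theta)\,d\theta .$$

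## 3 A $(0.445-\varepsilon)$-approximation for a cardinality constraint

The algorithm guesses the fraction $\beta$ of the budget that belongs to lost elements. At *level* $x\in[0,24]$, each element of $S$ is used with probability $\beta x/24$. Level $1$ therefore uses at most $\beta k$ elements in expectation. The filter averages over levels with weight
$$\omega=\mathbf 1_{[\varepsilon,1]}+0.048\cdot\mathbf 1_{[\varepsilon,1/2]}+\frac{0.044}{24}\cdot\mathbf 1_{[\varepsilon,24]} .$$

For $q\in[0,1]^H$, our two candidates are
$$p_i=\frac{q_i}{1+q_i},\qquad r_i=1-\exp(-q_i).$$
Both are coordinatewise at most $q$.

> **Algorithm 2: CardinalityStream$(f,k,\varepsilon)$**
>
> 1. For each $\beta\in\{\varepsilon,2\varepsilon,\dots,1\}$, run Algorithm 1 in parallel. Use the uniform matroid of rank $24k$, and let $\rho$ be the law of $\beta x/24$, where $x$ has density proportional to $\omega$.
> 2. Let $H$ be the union of the pools.
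> 3. For each $\beta$, with its own set $S$:
>    - apply Lemma 2.4 to $Q=\{q\in[0,1]^H:\sum_iq_i\le(1-\beta+\varepsilon)k\}$ and the field of Lemma 3.2;
>    - set $v=p$ with probability $15/16$, and $v=r$ otherwise;
>    - round $\big(v+\frac\beta{24}\mathbf 1_S\big)/(1+\varepsilon)$ by (F3).
> 4. Return the best rounded set.

Take $\lambda=1$ in Lemma 2.5. We collect its integral term and the second candidate into
$$\Psi(h)=\int_0^{1/4}h(u^\theta)\,d\theta+0.15\,h(r).$$
An element that appears often in $r$ is missing from many of the points $u^\theta$. Through (F2), this gives two lower bounds.

**Lemma 3.1.** *For $h$ as in Lemma 2.5,*
$$\Psi(h)\succeq0.07\,h(o)+0.05\,h(0)\qquad\text{and}\qquad\Psi(h)\ge0.0862\,h(0).$$

We use the first bound at level $1/2$ and the second at level $24$. Define
$$h_x(v)=F\big(v+\tfrac{\beta x}{24}\mathbf 1_S\big),\qquad a(x)=h_x(o),\qquad g(x)=h_x(0),$$
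$$A=a(1)+0.068\,a(\tfrac12),\qquad G=g(1)+0.048\,g(\tfrac12)+\tfrac{0.044}{24}\,g(24).$$

**Lemma 3.2.** *For every $\beta$, we have $2.25\,h_1(p)+0.15\,h_1(r)\succeq A+G$.*

Here $A$ measures the value of the kept optimal elements together with the stand-ins, and $G$ measures the stand-ins alone. The filter ensures that their sum is large.

**Lemma 3.3.** *Suppose all filters succeed, and let $\beta$ be the least guess with $\beta k\ge|O_L|$. Then $o\in Q$ and $A+G\ge1.068\,\zeta-O(\varepsilon)OPT$.*

Since $1.068/2.4=0.445$, we obtain the main result.

**Theorem 3.4.** *For every $\varepsilon>0$ there is a single-pass random-order algorithm that maximizes a non-negative submodular function under a cardinality constraint $k$ with expected ratio at least $0.445-\varepsilon$. It runs in time $\mathrm{poly}(n,1/\varepsilon)$ and uses $k\cdot\mathrm{poly}(1/\varepsilon)$ memory.*

## 4 A $0.411$-approximation for matroid constraints

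We now choose the stand-ins together with the kept elements. Set
$$T=\sqrt{2/3},\qquad \ell=1-T,\qquad\lambda=1/T .$$
A vector $y\in[0,1]^S$ describes which elements of $S$ are retained. Retained elements are used at level about $T$, and displaced ones at level about $\ell$:
$$z_y=\varepsilon\mathbf 1_S+Ty+\ell(\mathbf 1_S-y).$$

> **Algorithm 3: MatroidStream$(f,\mathcal M,\varepsilon)$**
>
> 1. Run Algorithm 1 with the constraint matroid $\mathcal M$ and with $\rho$ uniform on $[\varepsilon,\varepsilon+T]$.
> 2. Let $Q$ be the polytope of $\mathcal M$ restricted to $H\cup S$, and write its points as $(q,y)$. Let $d(q,y)$ be the field of Lemma 2.5 for $h=F(\cdot+z_y)$.
> 3. Apply Lemma 2.4 to the field that equals $d(q,y)$ on $H$ and $w$ on $S$.
> 4. With $p_i=q_i/(\lambda+q_i)$, round $(p+z_y)/(1+\varepsilon)$ by (F3).

The key inequality holds for all $y$ at once, although the filter never knew $y$.

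**Lemma 4.1.** *For every $y\in[0,1]^S$,*
$$F(o+z_y)+\lambda F(z_y)\ \ge\ \zeta+\langle w,y\rangle-w(O_L).$$

It remains to find stand-ins that fit alongside $O_H$.

**Lemma 4.2.** *If the filter succeeds, there is $S_L\subseteq S$ such that $O_H\cup S_L$ is independent and $w(S_L)\ge w(O_L)-5\varepsilon\,OPT$.*

**Theorem 4.3.** *For every $\varepsilon>0$ there is a single-pass random-order algorithm that maximizes a non-negative submodular function over any matroid of rank $k$ with expected ratio at least*
$$\frac{12}{12+7\sqrt6}-\varepsilon\ >\ 0.4117-\varepsilon .$$
*It runs in time $\mathrm{poly}(n,1/\varepsilon)$ and uses $k\cdot\mathrm{poly}(1/\varepsilon)$ memory.*

## 5 $4/9$ hardness for adversarial order

The separation needs an upper bound matching the ratio $4/9$ of [HMM26]. We include a short proof for completeness and claim no priority for it. It combines the hidden cut of Feige, Mirrokni and Vondrák [FMV11] with the following theorem.

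**Theorem 5.1 ([FNSZ20]).** *For every fixed $\varepsilon>0$ and all sufficiently large $k$, a single-pass adversarial-order $(1/2+\varepsilon)$-approximation for monotone submodular maximization under a cardinality constraint needs $\Omega_\varepsilon(n/k^3)$ memory.*

**Proposition 5.2.** *Fix $\varepsilon>0$. No single-pass adversarial-order algorithm with $\mathrm{poly}(n)$ value queries and $\mathrm{poly}(k,\log n)$ memory has ratio $4/9+\varepsilon$ for non-negative submodular maximization under a cardinality constraint.*

Together with Theorem 3.4, this shows that the optimal polynomial-time ratio is strictly larger in random order than in adversarial order.

## 6 Conclusion and Future Work

For non-monotone objectives under a cardinality constraint, random arrival gives nothing to an algorithm with unlimited time, but it strictly helps an efficient one. Over general matroids, one random pass comes within $0.06$ of the offline limit.

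The exact thresholds remain open. They lie in $[0.445,0.4705]$ for cardinality constraints and in $[0.411,0.4705]$ for matroids. Our filters stop learning after a short prefix, and filters that also use the pool may do better. Our memory constants are large and we query infeasible sets, so practical algorithms with these ratios are a further question.

## References

- [AD26] V. Aggarwal, D. Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072.
- [AEFNS20] N. Alaluf, A. Ene, M. Feldman, H. Nguyen, A. Suh. Optimal streaming algorithms for submodular maximization with cardinality constraints. ICALP 2020.
- [AL26] V. Aggarwal, Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545.
- [ASS19] S. Agrawal, M. Shadravan, C. Stein. Submodular secretary problem with shortlists. ITCS 2019.
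- [B20] A. Bernstein. Improved bounds for matching in random-order streams. ICALP 2020.
- [BFLS26] N. Buchbinder, M. Feldman, S. Liu, S. Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296.
- [BFNS12] N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. FOCS 2012.
- [BFNS14] N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. Submodular maximization with cardinality constraints. SODA 2014.
- [CGLSZ26] S. Chen, Y. Gao, K. Lin, X. Sun, J. Zhang. The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints. arXiv:2612.50790.
- [FKK18] M. Feldman, A. Karbasi, E. Kazemi. Do less, get more: streaming submodular maximization with subsampling. NeurIPS 2018.
- [FMV11] U. Feige, V. Mirrokni, J. Vondrák. Maximizing non-monotone submodular functions. SIAM J. Comput., 2011.
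- [FNS11] M. Feldman, J. Naor, R. Schwartz. A unified continuous greedy algorithm for submodular maximization. FOCS 2011.
- [FNSZ20] M. Feldman, A. Norouzi-Fard, O. Svensson, R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. STOC 2020.
- [FW14] Y. Filmus, J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. SIAM J. Comput., 2014.
- [HMM26] M. Hajiaghayi, D. Mittal, M. Monemizadeh. Optimal streaming submodular maximization over matroids and knapsacks. arXiv:2612.11684. The bound $0.31857$ is from the version titled *Near-optimal streaming submodular maximization over matroids*.
- [LRVZ21] P. Liu, A. Rubinstein, J. Vondrák, J. Zhao. Cardinality constrained submodular maximization for random streams. NeurIPS 2021.
- [MZ15] V. Mirrokni, M. Zadimoghaddam. Randomized composable core-sets for distributed submodular maximization. STOC 2015.
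- [NVZ25] S. Nematollahi, A. Vladu, J. Zhao. Fixed-parameter tractable submodular maximization over a matroid. arXiv:2509.01591.
- [PA24] M. Pedramfar, V. Aggarwal. From linear to linearizable optimization. NeurIPS 2024.
- [RZ22] A. Rubinstein, J. Zhao. Maximizing non-monotone submodular functions over small subsets: beyond 1/2-approximation. ICALP 2022.
- [V13] J. Vondrák. Symmetry and approximability of submodular maximization problems. SIAM J. Comput., 2013.

# Appendix

## A Missing proofs from Section 2

### Proof of Lemma 2.1

*The scale.* Since $V$ is the value of a feasible set, $k\delta=\varepsilon V\le\varepsilon\,OPT$.

The windows are exchangeable. Hence, with probability at least $1-\varepsilon^2$, the optimum within the last window is at most the optimum within the union of the earlier ones. Each copy in step 2 finds a tenth of the latter optimum with probability at least $0.07$, because its ratio is at most $1$ and has mean above $0.17$. So with probability $1-O(\varepsilon^2)$,
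$$\text{every feasible subset of the last window has value at most }10V.\tag{1}$$

*The estimates.* No large element enters $S$, and $|S|\le24k$. By submodularity and non-negativity, every marginal sampled for an estimate lies in $[-240kV,\,10V]$. There are at most $n+24k(K+1)$ estimates. By Hoeffding's inequality, $\mathrm{poly}(k,J,\log n)$ samples each make all of them accurate to within $\delta$, with probability $1-\varepsilon^2$.

If $V=0$, then $S$ stays empty, all estimates are exactly $0$, and only large elements are flagged. The time and memory bounds follow from the caps in the algorithm.

*Step 3 rarely aborts.* Assume (1), accurate estimates and $V>0$. By (1), step 3 meets no large element. Consider the submodular potential
$$\Phi(S)=\mathbf E_{t\sim\rho}\,[F(t\mathbf 1_S)/t].$$
By multilinearity, $w(e)=\Phi(S+e)-\Phi(S-e)$ for every $e$. An insertion therefore gains $w(e)>2\delta$, and a deletion gains $-w(s)>\delta$. By submodularity, a swap gains at least $w(e)-w(s)>\delta$.

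Every subset of $S$ is a union of at most $24$ feasible subsets of the last window, so its value is at most $240V$. Thus $0\le\Phi\le5760VJ^2=K\delta$, and there are at most $K$ changes.

*Step 4 rarely aborts.* Imagine running step 3 through the entire last window. It processes at most $K+1$ flagged elements before ending or aborting. Since $\tau$ is uniform,
$$\Pr[\text{no abort in the first }\tau\text{ steps, and element }\tau+1\text{ is flagged}]\le (K+1)/L.$$

Condition on $\tau$ and on everything that happens through step $\tau$. Each later position holds a uniformly random unseen element, so each is flagged by the frozen test with the same probability. Count the flagged elements outside $B$, taking the count to be zero if step 3 aborts. Its expectation is at most $n(K+1)/L\le2J^3(K+1)$. By Markov's inequality, step 4 aborts with probability at most $\varepsilon^2$.

*The two properties.* The deletion rule gives $w(s)\ge-3\delta$. Let $e$ be an unflagged non-loop. If $S+e$ is independent, then $w(e)\le\tilde w(e)+\delta\le4\delta$. Otherwise every $s\in S$ in its circuit satisfies $w(e)\le\tilde w(s)+4\delta\le w(s)+5\delta$. A loop is spanned by every set. ∎

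### Proof of Lemma 2.2

Taking $Y=\emptyset$ shows that $\zeta\le OPT$. Let $B_1=B,B_2,\dots,B_J$ be consecutive disjoint blocks of the stream, each of length $|B|$. Let $O_j$ minimize $f$ among the sets that agree with $O$ outside $B_j$. By exchangeability, $\mathbf Ef(O_j)=\mathbf E\zeta$ for every $j$.

Fix the stream and choose $j$ uniformly. Each element lies in $O_j\triangle O$ with probability at most $\varepsilon$. Applying (F2) to $X\mapsto f(O\cup X)$ and to $X\mapsto f(O\setminus X)$ gives
$$\mathbf E_jf(O\cup O_j)\ge(1-\varepsilon)OPT,\qquad\mathbf E_jf(O\cap O_j)\ge(1-\varepsilon)OPT.$$
The claim follows from $f(O_j)\ge f(O\cup O_j)+f(O\cap O_j)-f(O)$. ∎

### Proof of Lemma 2.3

By (F1),
$$\sum_{e\in O_L}\partial_eF(t\mathbf 1_S)\ \ge\ \sum_{e\in O_L}\partial_eF(o+v)\ \ge\ F(\mathbf 1_{O\setminus B}+v)-F(o+v).$$
Since $S\subseteq B$, the first term on the right is an average of values $f((O\setminus B)\cup Y)$ with $Y\subseteq B$. It is therefore at least $\zeta$. ∎

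### Proof of Lemma 2.4

Let $N$ be the number of stored elements. Every marginal on stored elements has absolute value at most $f(\emptyset)+\sum_ef(\{e\})\le(N+1)OPT$, where the sum runs over stored elements. So we can compute a bound $U=O(N)\,OPT$ on the entries of the estimator. If $U=0$, there is nothing to prove.

Start at $q^1=0$. For $j=1,\dots,R$, sample an estimate $\hat d^j$ of $d(q^j)$, and let $q^{j+1}$ be the Euclidean projection of $q^j+\eta\hat d^j$ onto $Q$. This projection is a separable quadratic minimization over a polymatroid, and takes polynomial time. For every $q^*\in Q$,
$$\|q^{j+1}-q^*\|^2\le\|q^j-q^*\|^2+2\eta\langle\hat d^j,q^j-q^*\rangle+\eta^2NU^2 .$$
Sum over $j$, take expectations, and set $\eta=1/(U\sqrt R)$. This gives
$$\frac1R\sum_{j=1}^R\mathbf E\langle d(q^j),q^j-q^*\rangle\ge-\frac{NU}{\sqrt R}.$$
Take $R=\Theta(N^4/\varepsilon^2)$ and stop at a uniformly random iterate. ∎

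### Proof of Lemma 2.5

Number $H$ as $1,\dots,N$ so that $q_i(1-q_i)$ is non-decreasing. Let $X^i$, $C^i$ and $Y^i$ agree with $p$ on the first $i$ coordinates, and with $0$, $o$ and $1$ respectively on the rest. Put
$$m_i^+=\partial_ih(X^{i-1}),\qquad m_i^-=\partial_ih(Y^{i-1}).$$
By (F1), $m_i^-\le\partial_ih(C^{i-1})\le m_i^+$. Since $o_i-p_i=o_i(1-p_i)-(1-o_i)p_i$, multilinearity gives
$$h(C^{i-1})-h(C^i)\le o_i(1-p_i)m_i^+-(1-o_i)p_im_i^- .$$
Sum over $i$, and define the estimable field $d_i=(1-p_i)m_i^++p_im_i^-$. Then
$$h(o)-h(p)\le\sum_iq_i(1-p_i)m_i^+-\sum_i(1-q_i)p_im_i^-+\langle d,o-q\rangle.\tag{2}$$

We have $q_i(1-p_i)=\lambda p_i$ and $p_im_i^+=h(X^i)-h(X^{i-1})$. So the first sum equals $\lambda(h(p)-h(0))$.

We also have $(1-q_i)p_i=q_i(1-q_i)(1-p_i)/\lambda$ and $(1-p_i)m_i^-=h(Y^{i-1})-h(Y^i)$. So the second sum equals
$$\frac1\lambda\int_0^{1/4}\sum_{i:\,q_i(1-q_i)>\theta}\big(h(Y^{i-1})-h(Y^i)\big)\,d\theta=\frac1\lambda\int_0^{1/4}\big(h(u^\theta)-h(p)\big)\,d\theta .$$
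The inner sum telescopes because its index set is a suffix. Substituting both expressions into (2) proves the lemma. ∎

## B Missing proofs from Section 3

### Proof of Lemma 3.1

The function $h$ is the multilinear extension of a non-negative submodular function on $H$. For any point $v$ computed from $q$, (F1) gives
$$h(v)+\sum_iq_i(1-v_i)\partial_ih(v)\ \succeq\ h(v)+\sum_io_i(1-v_i)\partial_ih(v)\ \ge\ h(o\vee v).\tag{3}$$

First take $v=u^\theta$, and let $I=\{i:q_i(1-q_i)>\theta\}$. The coefficient $q_i(1-v_i)$ is $0$ on $I$ and $p_i$ elsewhere. By (F1), the sum on the left of (3) is at most $h(u^\theta)-h(\mathbf 1_I)\le h(u^\theta)$. Hence
$$h(u^\theta)\succeq\tfrac12h(o\vee u^\theta).\tag{4}$$

Next take $v=r^t$, where $r^t_i=1-\exp(-tq_i)$. The left side of (3) is $h(r^t)+\frac{d}{dt}h(r^t)$. Multiply by $\exp(t-1)$ and integrate over $[0,1]$:
$$h(r)\succeq\exp(-1)\,h(0)+\int_0^1\exp(t-1)\,h(o\vee r^t)\,dt.\tag{5}$$

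We now measure how often coordinate $i$ is absent from these points:
$$\int_0^{1/4}(1-u^\theta_i)\,d\theta=\frac{(q_i-\frac12)^2}{1+q_i}=:\sigma(q_i),$$
$$\int_0^1\exp(t-1)(1-r^t_i)\,dt=\int_0^1\exp(t-1-tq_i)\,dt=:M(q_i).$$
We claim that for all $s\in[0,1]$,
$$\tfrac12\sigma(s)+0.15\,M(s)\ge0.07,\qquad\sigma(s)+0.15\exp(-s)\ge0.0862.\tag{6}$$

The function $M$ is convex and decreasing, with
$$M(\tfrac12)=2\exp(-\tfrac12)-2\exp(-1)>0.477,\qquad M'(\tfrac12)=2\exp(-\tfrac12)-4\exp(-1)>-0.26.$$
Also $\exp(-\frac12)>0.6$. This proves (6) for $s\le\frac12$.

Now let $s=\frac12+c$ with $c>0$. For every real $b$,
$$\sigma(s)=\frac{c^2}{1.5+c}\ge2bc-b^2(1.5+c).$$
Use $b=0.04$ and $b=0.05$ respectively, and bound $M(s)$ and $\exp(-s)$ below by their tangents at $\frac12$:
$$\tfrac12\sigma(s)+0.15M(s)\ge(0.0392c-0.0012)+(0.07155-0.039c)>0.07,$$
$$\sigma(s)+0.15\exp(-s)\ge(0.0975c-0.00375)+(0.09-0.09c)>0.0862.$$
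This proves (6).

Finally, let $\nu$ be a finite measure on $[0,1]^H$ whose total mass is at least $\kappa$, and suppose $\int(1-v_i)\,d\nu\ge\kappa$ for all $i$. Normalize $\nu$ and apply (F2) to $X\mapsto h(o'\vee\mathbf 1_X)$. This gives
$$\int h(o'\vee v)\,d\nu\ge\kappa\,h(o')\qquad\text{for every }o'\in\{0,1\}^H.$$
With $o'=o$, relations (4), (5) and (6) yield $\Psi(h)\succeq0.07h(o)+0.15\exp(-1)h(0)$, and $0.15\exp(-1)>0.05$. With $o'=0$, the definition of $\Psi$ and the second half of (6) yield $\Psi(h)\ge0.0862h(0)$. ∎

### Proof of Lemma 3.2

By Lemma 2.5 with $\lambda=1$,
$$2.25\,h_1(p)+0.15\,h_1(r)\succeq a(1)+g(1)+\Psi(h_1).$$
For fixed $v$, the value $h_x(v)$ is concave in $x$. Since $1=\frac{46}{47}\cdot\frac12+\frac1{47}\cdot24$, Lemma 3.1 gives
$$\Psi(h_1)\ge\tfrac{46}{47}\Psi(h_{1/2})+\tfrac1{47}\Psi(h_{24})\succeq\tfrac{46}{47}\big(0.07\,a(\tfrac12)+0.05\,g(\tfrac12)\big)+\tfrac{0.0862}{47}\,g(24).$$
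The values of $a$ and $g$ are non-negative, and
$$\tfrac{46}{47}\cdot0.07>0.068,\qquad\tfrac{46}{47}\cdot0.05>0.048,\qquad\tfrac{0.0862}{47}>\tfrac{0.044}{24}.\qquad∎$$

### Proof of Lemma 3.3

By the choice of $\beta$, we have $|O_L|\ge(\beta-\varepsilon)k$. So $|O_H|\le(1-\beta+\varepsilon)k$ and $o\in Q$.

Put $\pi=w(S)/(24k)+7\delta$. By Lemma 2.1(1), $\pi\ge4\delta$. By Lemma 2.1(2), each $e\in O_L$ satisfies one of two conditions:

- $w(e)\le4\delta$;
- $|S|=24k$ and $w(e)\le w(s)+5\delta$ for all $s\in S$.

In both cases $w(e)\le\pi$. Therefore
$$w(O_L)\le\beta k\pi\le\tfrac\beta{24}w(S)+7\varepsilon\,OPT.$$

Let $Z=\int\omega$, so that $1.068-2\varepsilon\le Z\le1.068$. Since $g'(x)=\frac\beta{24}\sum_{s\in S}\partial_sF(\frac{\beta x}{24}\mathbf 1_S)$ and $g(\varepsilon)\ge0$,
$$Z\cdot\tfrac\beta{24}w(S)=\int\omega g'\le G.$$
Apply Lemma 2.3 with $v=t\mathbf 1_S$ and average over $t\sim\rho$. This gives $Z\,w(O_L)\ge Z\zeta-\int\omega a$. Combining these inequalities,
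$$G+\int\omega a\ \ge\ 1.068\,\zeta-O(\varepsilon)OPT.$$

It remains to show that $\int\omega a\le A$. The function $a$ is non-negative and concave. Extend the three intervals in $\omega$ down to $0$ and apply Jensen's inequality:
$$\int\omega a\le a(\tfrac12)+0.024\,a(\tfrac14)+0.044\,a(12).$$
Put $\Delta=a(1)-a(\frac12)$. Concavity gives $a(\frac14)\le a(\frac12)-\frac12\Delta$ and $a(12)\le a(\frac12)+23\Delta$. So the right side is at most
$$1.068\,a(\tfrac12)+(1.012-0.012)\Delta=A.\qquad∎$$

### Proof of Theorem 3.4

Since $v\le q$, the point $v+\frac\beta{24}\mathbf 1_S$ has coordinate sum at most $(1+\varepsilon)k$. So every point that Algorithm 2 rounds is feasible. The resource bounds follow from Lemmas 2.1 and 2.4.

All $J$ filters succeed with probability $1-O(\varepsilon)$. Fix such an outcome of the pass, and take $\beta$ as in Lemma 3.3. Lemmas 3.2, 2.4 and 3.3 give
$$\mathbf E\,h_1(v)=\frac{\mathbf E[2.25h_1(p)+0.15h_1(r)]}{2.4}\ge\frac{A+G-\varepsilon\,OPT}{2.4}\ge0.445\,\zeta-O(\varepsilon)OPT.$$
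Scaling and rounding lose at most a factor $1+\varepsilon$, and taking the best set over all guesses can only help.

Now average over the pass. Since $\zeta\le OPT$, the failure event costs $O(\varepsilon)OPT$. By Lemma 2.2, the expected output value is at least $(0.445-O(\varepsilon))OPT$. Rescaling $\varepsilon$ finishes the proof. ∎

## C Missing proofs from Section 4

### Proof of Lemma 4.1

Put $\gamma=\langle\nabla F((\varepsilon+\ell)\mathbf 1_S),\mathbf 1_S-y\rangle$. This is the marginal value of the displaced elements, and we make no assumption about its sign.

*The lost elements.* For $t\in[0,T]$, let $z(t)=\varepsilon\mathbf 1_S+Ty+t(\mathbf 1_S-y)$. Then $z(\ell)=z_y$ and $(\varepsilon+t)\mathbf 1_S\le z(t)\le\mathbf 1_S$. By Lemma 2.3 and concavity in $t$,
$$w(O_L)\ge\zeta-\frac1T\int_0^TF(o+z(t))\,dt\ge\zeta-F(o+z(T/2)).$$
Since $T/2>\ell$ and $o+z_y\ge(\varepsilon+\ell)\mathbf 1_S$, (F1) gives $F(o+z(T/2))\le F(o+z_y)+(T/2-\ell)\gamma$. Hence
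$$F(o+z_y)\ge\zeta-w(O_L)-(T/2-\ell)\gamma.\tag{7}$$

*The stand-ins.* Travel from $\varepsilon\mathbf 1_S$ to $z_y$, with velocity $\mathbf 1_S$ during $[0,\ell]$ and velocity $y$ during $[\ell,T]$. At time $t$ the position is at most $(\varepsilon+t)\mathbf 1_S$. By (F1) and $F(\varepsilon\mathbf 1_S)\ge0$,
$$F(z_y)\ge\int_0^T\langle\nabla F((\varepsilon+t)\mathbf 1_S),y\rangle\,dt+\int_0^\ell\langle\nabla F((\varepsilon+t)\mathbf 1_S),\mathbf 1_S-y\rangle\,dt\ge T\langle w,y\rangle+\ell\gamma.\tag{8}$$

Add $\lambda$ times (8) to (7). We have $\lambda T=1$, and $T^2=2/3$ gives $\lambda\ell=T/2-\ell$. So the terms in $\gamma$ cancel, which proves the lemma. ∎

### Proof of Lemma 4.2

Scan the positive-weight elements of $S$ in decreasing order of $w$. Add each to $S_L$ if $O_H\cup S_L$ remains independent. For $\theta\ge0$, let
$$S_\theta=\{s\in S:w(s)>\theta\},\qquad D_\theta=\{e\in O_L:w(e)>\theta+5\delta\}.$$
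By Lemma 2.1(2), $S_\theta$ spans $D_\theta$. Since $O_H\cup D_\theta$ is independent,
$$|S_L\cap S_\theta|=\operatorname{rank}(O_H\cup S_\theta)-|O_H|\ge|D_\theta|.$$
Integrating over $\theta$ gives $w(S_L)\ge\sum_{e\in O_L}(w(e)-5\delta)^+\ge w(O_L)-5k\delta$. ∎

### Proof of Theorem 4.3

Since $p\le Tq$, we have $p+z_y\le(\varepsilon+\ell)\mathbf 1_S+T(q+y)$. Both $\mathbf 1_S$ and $q+y$ lie in the matroid polytope, and $\ell+T=1$. So the point that Algorithm 3 rounds is feasible.

Fix a successful outcome of the pass, and put $C=1+\lambda+\frac1{4\lambda}=1+\frac{7\sqrt6}{12}$. Apply Lemma 2.5, dropping its integral, and then Lemmas 4.1 and 4.2. For every $(q,y)\in Q$,
$$C\,F(p+z_y)\ge\zeta-5\varepsilon\,OPT+\langle d(q,y),q-o\rangle+\langle w,y-\mathbf 1_{S_L}\rangle.$$
The point $(o,\mathbf 1_{S_L})$ lies in $Q$. By Lemma 2.4, the last two terms have total expectation at least $-\varepsilon\,OPT$.

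Scale, round and average over the pass as in the proof of Theorem 3.4. The expected ratio is $1/C-O(\varepsilon)$, and the resource bounds follow from Lemmas 2.1 and 2.4. ∎

## D Missing proofs from Section 5

### Proof of Proposition 5.2

Suppose $\mathcal A$ is such an algorithm. We use it to maximize a monotone submodular function $g$, with $g(\emptyset)=0$, under budget $k$. Let $\gamma$ be a sufficiently small constant multiple of $\varepsilon$. Assume for now that we know a number $\Lambda>0$ with $(1-O(\gamma))OPT_g\le\Lambda\le OPT_g$.

*The instance.* Let $m=\lceil\gamma k\rceil$. Append $2m$ new elements to the stream, split uniformly at random into halves $Z_1$ and $Z_2$, and raise the budget to $k+m$. For a set $X$, put
$$\mu=\min\{1,\,g(X\cap E)/\Lambda\},\qquad z_j=|X\cap Z_j|/m,\qquad z=\tfrac12(z_1+z_2),$$
$$P=z^2-\tfrac14\big((|z_1-z_2|-\gamma)^+\big)^2,\qquad f(X)=z-P+\mu(1-P).$$

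Both partial derivatives of $P$ are non-negative and non-decreasing in $z_1$ and $z_2$, and $0\le P\le z^2$. So $z-P$ is non-negative and submodular. The same holds for $\mu(1-P)$, which is a product of a non-decreasing and a non-increasing non-negative submodular function on disjoint ground sets.

Since $P(1,0)\le\gamma/2$, an optimum of $g$ together with $Z_1$ has value at least $3/2-\gamma$.

*Hiding the split.* Define $f_0$ in the same way with $P=z^2$. It does not depend on the split, and it agrees with $f$ whenever $|z_1-z_2|\le\gamma$. Run $\mathcal A$ on $f_0$, with $n=k^c$ for a constant $c$.

By Hoeffding's inequality, each query and the output satisfy $|z_1-z_2|\le\gamma$ except with probability $\exp(-\Omega(\gamma^2m))$. So the runs on $f$ and $f_0$ coincide with probability $1-o(1)$ as $k\to\infty$. The output $X$ therefore satisfies
$$\mathbf Ef_0(X)\ge(\tfrac49+\varepsilon)(\tfrac32-\gamma)-o(1)\ge\tfrac23+\varepsilon.$$

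*Recovering a solution for $g$.* We have
$$f_0=\mu+z-(1+\mu)z^2\le\mu+\frac1{4(1+\mu)}.$$
The right side is increasing and $1$-Lipschitz in $\mu$. It equals $2/3$ at $\mu=1/2$ and is at most $9/8$. Hence $\mu\ge1/2+\varepsilon/2$ with probability at least $\varepsilon$.

Run $O(\varepsilon^{-1}\log(1/\gamma))$ independent copies and keep the output with the largest $g(X\cap E)$. If this set has more than $k$ elements, return a random $k$-subset, which retains at least a $k/(k+m)$ fraction of the value in expectation. The resulting ratio is $(1-O(\gamma))(1/2+\varepsilon/2)>1/2+\varepsilon/4$.

*Guessing $\Lambda$.* Let $b$ be the largest singleton value seen so far. Run the procedure in parallel for the $O_\gamma(\log k)$ powers $\Lambda$ of $1+\gamma$ in $[b/4,\,kb/\gamma]$. A newly started guess treats all earlier elements as having no effect on $g$.

Each earlier element has value below $\gamma\Lambda/k$, so this lowers the optimum by at most $\gamma\Lambda$. The largest power not exceeding $(1-\gamma)OPT_g$ is eventually started, is never dropped, and satisfies our assumption.

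We have built a $(1/2+\varepsilon/4)$-approximation for monotone functions with $\mathrm{poly}(k,\log n)$ memory. For large enough $c$, this contradicts Theorem 5.1. ∎
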